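\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\sF}{\mathscr F}
\newcommand{\sP}{\mathscr P}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tz}{\tilde\zeta}
\allowdisplaybreaks

\begin{document}

\title[Fully coupled multi-scale McKean--Vlasov systems]
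{Averaging for fully coupled multi-scale McKean--Vlasov systems:
a short proof by local equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hou, Li and Xie identified the averaged limit of fully coupled slow-fast
McKean--Vlasov systems with H\"older coefficients. They obtained rates for the law
of the slow process, for the law of the fast motion, and for the strong error. We
give a short proof of their theorem, with the same rates and under somewhat weaker
assumptions. The fast motion at time $t$ is compared with the equilibrium determined
by the actual law of the slow process at that time. The resulting error satisfies a
closed scalar Volterra inequality, and both estimates for the slow process then
follow from one It\^o identity. The proof needs no sequence of approximating
multi-scale systems, no Poisson equation and no differential equation on Wasserstein
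space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

We study the limit $\eps\to0$ of the slow-fast McKean--Vlasov system
\begin{equation}\label{sde}
\left\{\begin{aligned}
\dd X^\eps_t&=b(X^\eps_t,\cL_{X^\eps_t},Y^\eps_t,\cL_{Y^\eps_t})\,\dd t
 +\sigma(X^\eps_t,\cL_{X^\eps_t},\cL_{Y^\eps_t})\,\dd W^1_t,& X^\eps_0&=\xi,\\
\dd Y^\eps_t&=\frac1\eps F(X^\eps_t,\cL_{X^\eps_t},Y^\eps_t,\cL_{Y^\eps_t})\,\dd t
 +\frac1{\sqrt\eps}G(X^\eps_t,\cL_{X^\eps_t},Y^\eps_t,\cL_{Y^\eps_t})\,\dd W^2_t,
 & Y^\eps_0&=\eta,
\end{aligned}\right.
\end{equation}
in $\R^{d_1}\times\R^{d_2}$. Here $0<\eps<1$, the pair $(W^1,W^2)$ is a standard
Brownian motion in $\R^{d_1+d_2}$ for a filtration $(\sF_t)$, and $\xi,\eta$ are
$\sF_0$-measurable. We write $\cL_Z$ for the law of $Z$. The measure arguments range
over the spaces $\sP_2$ of probability measures with finite second moment.

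Averaging for diffusions goes back to Khasminskii \cite{Kh}. For It\^o equations whose
coefficients are $\alpha$-H\"older in the slow variable, R\"ockner, Sun and Xie
\cite{RSX1} obtained the strong order $(\alpha\wedge1)/2$ and the weak order
$(\alpha/2)\wedge1$ by means of a Poisson equation with parameters, a tool developed
in \cite{PV}. Systems involving the law of the slow process were treated in
\cite{BS,RSX2}, among other papers. The system \eqref{sde} is harder because its fast
equation contains both $X^\eps_t$ and $\cL_{Y^\eps_t}$. Hou, Li and Xie \cite{HLX}
found its limit, proved that the same orders hold, and described the limit of
$\cL_{Y^\eps_t}$. They approximate \eqref{sde} by a Picard sequence of linear
non-autonomous systems. Each of these is averaged using a Poisson equation, two
Kolmogorov equations on Wasserstein space and a mollification of functions of
measures. The bounds are then made uniform along the sequence and passed to the
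limit.

Several later papers treat related systems with more regular coefficients. Hong, Hu,
Liu and Yang \cite{HHLY} use a lifted semigroup for locally Lipschitz coefficients.
Sheng, Wu and Yin \cite{SWY} obtain the strong order $1/2$ for forward-backward
systems with Lipschitz coefficients and a strictly monotone fast equation. Aleksian
and Ottobre \cite{AO} derive the same form of the limit by time discretization, for
constant diffusion coefficients. In another direction, Xie and Zhang \cite{XZ}
estimate the joint law of the two components uniformly in time, for H\"older
coefficients that do not depend on the laws. To our knowledge, none of these results
contains the theorem of \cite{HLX}.

The purpose of this paper is to prove that theorem directly. There are three
simplifications.

\smallskip
{\bf (i) The fast error is estimated on its own.} We compare $Y^\eps_t$ with the
equilibrium attached to $\cL_{X^\eps_t}$, not to the limiting slow law. This error
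satisfies a closed inequality in which the averaged equation does not appear, so no
approximating systems are needed.

\smallskip
{\bf (ii) The laws are frozen at the time of observation.} The auxiliary function
then depends only on the fast time and on $(x,y)$. It never has to be differentiated
or mollified in a measure or in the slow time.

\smallskip
{\bf (iii) One identity gives both slow estimates.} The bound on the fast error holds
at each time and conditionally on the past. It therefore replaces the Poisson
equation in the weak and in the strong estimate.

\subsection{The limit and the assumptions}

For $\mu\in\sP_2(\R^{d_1})$, the frozen equation of \cite{HLX} is the following system,
indexed by $x\in\R^{d_1}$:
\begin{equation}\label{frozen}
\dd Y^{x,\mu}_r=F(x,\mu,Y^{x,\mu}_r,\tilde\nu_r)\,\dd r
+G(x,\mu,Y^{x,\mu}_r,\tilde\nu_r)\,\dd W_r,\qquad
\tilde\nu_r=\int\cL_{Y^{x',\mu}_r}\,\mu(\dd x').
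\end{equation}
An \emph{invariant measure} of \eqref{frozen} is a measurable family
$(\zeta^{x,\mu})_x$ such that
\[
\tz^\mu:=\int\zeta^{x,\mu}\,\mu(\dd x)\in\sP_2(\R^{d_2})
\]
and \eqref{frozen} has a solution with $\cL_{Y_r^{x,\mu}}=\zeta^{x,\mu}$ for all $r,x$.
The averaged equation is
\begin{equation}\label{ave}
\dd\bar X_t=\bar b(\bar X_t,\cL_{\bar X_t})\,\dd t
+\bar\sigma(\bar X_t,\cL_{\bar X_t})\,\dd W^1_t,\qquad\bar X_0=\xi,
\end{equation}
where
\[
\bar b(x,\mu):=\int b(x,\mu,y,\tz^\mu)\,\zeta^{x,\mu}(\dd y),\qquad
\bar\sigma(x,\mu):=\sigma(x,\mu,\tz^\mu).
\]
We make the following assumptions, for all values of the arguments. The norms are
defined at the end of this section, and $\jb y:=1+|y|$.

\begin{description}
\item[(H$_1$)] There are $\varrho,k_0>0$ such that
\[
|\sigma^*(x,\mu,\nu)z_1|^2\ge\varrho|z_1|^2,\qquad
|G^*(x,\mu,y,\nu)z_2|^2\ge\varrho\jb y^{-k_0}|z_2|^2 .
\]
\item[(H$_2$)] For each $q\ge2$ there are $C_1>C_2\ge0$ and $C_3\ge0$ such that
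\begin{equation}\label{diss}
2F(x,\mu,y,\nu)\cdot y+(q-1)|G(x,\mu,y,\nu)|^2\le-C_1|y|^2+C_2\|\nu\|_2^2+C_3 .
\end{equation}
Moreover, for some $p\ge1$ and $\kappa\in(0,1]$, both $H=F$ and $H=G$ satisfy
\begin{equation}\label{small}
|H(x,\mu,y,\nu)-H(x,\mu,y,\nu')|\le\kappa\int(2+|z|^p)\,|\nu-\nu'|(\dd z).
\end{equation}
\item[(H$_3$)] There are $\alpha\in(0,2]$, $\beta\in(0,1)$, $m\ge p\vee2$ and constants
$K_R$, $R>0$, such that every entry $H$ of $b,\sigma,F,G$ satisfies, whenever
$\|\nu\|_2\le R$,
\begin{gather*}
\|H(\cdot,\mu,\cdot,\nu)\|_{\alpha,\beta,m}\le K_R,\\
\Big\|\frac{\delta H}{\delta\mu}(x,\mu,y,\nu)(\cdot)\Big\|_{C_b^\alpha}
+\Big\|\frac{\delta H}{\delta\nu}(x,\mu,y,\nu)(\cdot)\Big\|_{\beta,m}\le K_R\jb y^m .
\end{gather*}
\end{description}
A constant is called \emph{structural} if it depends only on the dimensions and on
the constants in (H$_1$)--(H$_3$) other than $\kappa$.

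\subsection{Main result}

Throughout, $\E|\xi|^2<\infty$, the variable $\eta$ has moments of all orders, and
$(X^\eps,Y^\eps)$ is any weak solution of \eqref{sde} whose second moments are locally
bounded in time.

\begin{theorem}\label{main}
Assume {\rm(H$_1$)--(H$_3$)}. There is a structural $\kappa_0>0$ such that the following
holds if $\kappa\le\kappa_0$. For each $\mu$, equation \eqref{frozen} has a unique
invariant measure. Equation \eqref{ave} has a weak solution, unique in law. For
$0\le t\le T$ we have:

\smallskip\noindent
{\rm(i) (law of the slow process)} if
$\sup_\mu\|\frac{\delta\varphi}{\delta\mu}(\mu)\|_{C_b^\alpha}<\infty$, then
\[
|\varphi(\cL_{X^\eps_t})-\varphi(\cL_{\bar X_t})|\le C_T\,\eps^{\alpha/2};
\]
{\rm(ii) (law of the fast motion)} if, for some $n\ge2$, the norm
$\|\frac{\delta\psi}{\delta\nu}(\nu)\|_{\beta,n}$ is bounded on each set
$\{\|\nu\|_2\le R\}$, then
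\[
|\psi(\cL_{Y^\eps_t})-\psi(\tz^{\cL_{\bar X_t}})|
\le C_T\,\eps^{\alpha/2}+C_0\,\e^{-\gamma_0t/\eps};
\]
{\rm(iii) (strong convergence)} if $\sigma$ is also Lipschitz in $x$, uniformly in
$(\mu,\nu)$, then \eqref{ave} has a unique strong solution, and
\[
\E|X^\eps_t-\bar X_t|^2\le C_T\,\eps^{\alpha\wedge1}.
\]
The constants do not depend on $\eps$ or $t$, and $C_0,\gamma_0>0$ do not depend on $T$.
\end{theorem}

\begin{remark}
(i) This contains \cite[Theorem 1.3]{HLX}. Conditions (H$_1$) and (H$_2$) are those of
\cite{HLX}. The classes $C_p^{\alpha,(2,\alpha),\beta,(2,\beta)}$, $C_b^{(2,\alpha)}$ and
$C_p^{(2,\beta)}$ used there impose our conditions on the coefficients, on $\varphi$ and
on $\psi$. They also require second derivatives in the measures, which we do not need.
An exponent $\alpha>2$ can be lowered to $2$, and $\beta\ge1$ to $1/2$. This gives the
rate $\eps^{(\alpha/2)\wedge1}$ for all $\alpha,\beta>0$. Linear $\varphi$ and $\psi$ give
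the estimates for $\E\hat\varphi(X^\eps_t)$ and $\E\hat\psi(Y^\eps_t)$ stated there.

(ii) The moments of $\eta$ are used in \cite{HLX} as well, and are needed for part (ii)
to make sense at $t=0$. In both papers, the admissible size of $\kappa$ depends on the
norms of the coefficients. Our $\kappa_0$ does not depend on $\xi,\eta,T$ or the test
functions. The solvability of \eqref{sde} for fixed $\eps$ is not part of the theorem;
\cite{HLX} refers to \cite{CF} for it.
\end{remark}

Section \ref{s:idea} outlines the argument and says where its ingredients come from.
Section \ref{s:kol} treats two linear Kolmogorov equations, and Section \ref{s:inv}
constructs $\zeta^{x,\mu}$. The main estimate is proved in Section \ref{s:loc}, and
Theorem \ref{main} in Section \ref{s:proof}.

\medskip\noindent{\bf Notations.}
We put $\nu(g)=\int g\,\dd\nu$, $\|\nu\|_2=\nu(|\cdot|^2)^{1/2}$, $a=\sigma\sigma^*$,
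$\bar a=\bar\sigma\bar\sigma^*$ and $\cG=GG^*$. Matrices carry the Hilbert--Schmidt norm
and the inner product $A:A'$. A function $H$ of a measure has the linear functional
derivative $\frac{\delta H}{\delta\nu}$ if, along each segment
$\nu^s=\nu+s(\nu'-\nu)$, $s\in[0,1]$,
\[
\frac{\dd}{\dd s}H(\nu^s)=(\nu'-\nu)\Big(\frac{\delta H}{\delta\nu}(\nu^s)\Big).
\]
On $\R^{d_2}$ we use this only for measures with moments of all orders.

For $\alpha\le1$, $C_b^\alpha$ is the space of bounded $\alpha$-H\"older functions. For
$\alpha>1$ it consists of the bounded $g$ with $\nabla g\in C_b^{\alpha-1}$. For a
function $f(x,y)$, possibly independent of $x$, and for $0<\theta<1$, $n\ge0$, let
\begin{gather*}
\|f\|_{0,n}:=\sup_{x,y}\frac{|f(x,y)|}{\jb y^n},\qquad
\|f\|_{\theta,n}:=\|f\|_{0,n}
+\sup_{x,\ 0<|y-y'|\le1}\frac{|f(x,y)-f(x,y')|}{\jb y^n|y-y'|^\theta},\\
\|f\|_{\alpha,\theta,n}:=\|f\|_{\theta,n}+\sup_y\jb y^{-n}\|f(\cdot,y)\|_{C_b^\alpha}.
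\end{gather*}

A \emph{kernel} is a function $k(r)=C(r\wedge1)^{\lambda-1}\e^{-\gamma r}$ on
$(0,\infty)$, with $C,\gamma>0$ and $0<\lambda\le1$. Sums and convolutions of kernels are
bounded by kernels. The tail $\int_r^\infty k$ and the convolution of $k$ with a decaying
exponential are bounded by decaying exponentials. The constants $C,\gamma>0$, the
exponent $n'\ge2$ and the kernel $k$ may change from line to line. They never depend
on $\eps$.

\section{Idea of method: local equilibrium at the time of observation}\label{s:idea}

From now on we write $X,Y$ for $X^\eps,Y^\eps$, and $\mu_t,\nu_t,\bar\mu_t$ for the laws
of $X_t,Y_t,\bar X_t$. This section is only an outline.

\smallskip\noindent{\bf Step 1.}
With $(x,\mu,\nu)$ fixed, the fast equation is an ordinary ergodic diffusion. Duhamel's
formula shows how its semigroup depends on the parameters, and a contraction in $\nu$
produces $\tz^\mu$. We measure regularity in $x$ by second differences, which treats
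all $\alpha\in(0,2]$ together.

\smallskip\noindent{\bf Step 2.}
Fix $t$ and freeze the measures at $(\mu_t,\tz^{\mu_t})$. We apply the centered frozen
semigroup to a test function, smooth the result in $x$ at scale $\sqrt\eps$, and use
It\^o's formula along $(X,Y)$. For a suitable distance $\cE(t)$ between $\nu_t$ and
$\tz^{\mu_t}$, this gives
\[
\cE(t)\le C\big(\eps^{\alpha/2}+\e^{-\gamma t/\eps}\big)
+\frac{\sqrt\kappa}{\eps}\int_0^tk\Big(\frac{t-\tau}\eps\Big)\cE(\tau)\,\dd\tau .
\]
For small $\kappa$ the last term can be absorbed.

\smallskip\noindent{\bf Step 3.}
Let $u$ solve the linear backward equation with coefficients $\bar b(\cdot,\bar\mu_s)$,
$\bar a(\cdot,\bar\mu_s)$ and terminal value $g$. The drift of $u(s,X_s)$ is controlled by
Step 2 and by the distance between $\mu_s$ and $\bar\mu_s$. H\"older functions $g$ give
the weak rate, and the coordinate functions give the strong rate.

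\smallskip
Several of the ingredients are borrowed. The use of It\^o's formula for a mollified
solution of the frozen Kolmogorov equation is taken from \cite{HLX}, where it is done
on Wasserstein space and leads to the same kind of kernel. Smoothing at scale
$\sqrt\eps$ already appears in \cite{RSX1}. For coefficients independent of the laws,
\cite{XZ} separates the conditional-equilibrium error from the slow error, and measures
the initial layer in a weaker norm, as we do in \eqref{loc2}. In the Lipschitz setting,
\cite{SWY} avoids the Poisson equation by combining a tracking estimate for the
conditional law with a decomposition in the manner of Gordin \cite{Go}. Our strong
estimate uses a simple decomposition of this kind, together with a form of Zvonkin's
method \cite{Zv}. Derivative bounds like Lemma \ref{decay} are studied in greater
generality in \cite{XXZ}. For perturbation estimates on invariant measures and their
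use in nonlinear stationary equations, see \cite{BKS,PV}. We prove everything we need
from this list.

\section{Regularity for two Kolmogorov equations on Euclidean space}\label{s:kol}

\subsection{Classical tools and mollification}

We use four classical results about an operator
$\cA=B\cdot\nabla+\frac12A:\nabla^2$ on $\R^d$. Below, $\mathsf B_\rho$ is the ball of
radius $\rho$ about $0$, and $\mathsf Q=(-1,0]\times\mathsf B_1$.

\smallskip\noindent{\bf (T1)} \emph{Martingale problem} \cite[Chapters 7, 10]{SV}.
If $A,B$ are continuous, $A$ is positive definite and $\cA|z|^2\le C(1+|z|^2)$, then the
martingale problem for $\cA$ is well posed.

\smallskip\noindent{\bf (T2)} \emph{Schauder theory} \cite[Chapter IV]{LSU}.
Let $\theta\in(0,2)\setminus\{1\}$. Suppose that $A\ge\lambda I$ with $\lambda>0$, and that
$A,B$ lie in the parabolic H\"older space $C^{\theta/2,\theta}(\mathsf Q)$. Then every
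bounded classical solution of $\partial_\tau w=\cA w+f$ in $\mathsf Q$ satisfies
\begin{equation}\label{schauder}
\|w(0,\cdot)\|_{C^{2+\theta}(\mathsf B_{1/2})}
\le C\big(\sup\nolimits_{\mathsf Q}|w|+\|f\|_{C^{\theta/2,\theta}(\mathsf Q)}\big),
\end{equation}
where $C$ depends only on $d,\theta,\lambda$ and the norms of $A,B$. If the assumptions
hold on $[0,T]\times\R^d$ and $f\in C_b^{\theta/2,\theta}$, then the Cauchy problem with
bounded continuous datum has a unique bounded classical solution. For the zero datum,
$\|w(\tau,\cdot)\|_{C_b^{2+\theta}}\le C_T\|f\|_{C_b^{\theta/2,\theta}}$. When $f=0$ and the
coefficients are time-independent, local H\"older continuity and local ellipticity
suffice for the existence of a bounded classical solution \cite[Section 2.2]{LB}.

\smallskip\noindent{\bf (T3)} \emph{Harnack's inequality} \cite{KS}.
If $A\ge\lambda I$ and $|A|+|B|\le1/\lambda$ on $(0,3)\times\mathsf B_{2\rho}$, then every
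nonnegative classical solution of $\partial_\tau w=\cA w$ there satisfies
$w(1,0)\le C(d,\lambda,\rho)\inf_{\mathsf B_\rho}w(2,\cdot)$.

\smallskip\noindent{\bf (T4)} \emph{Harris' theorem} \cite{HM}.
Let $P$ be a Markov transition operator, and let $U\ge0$ satisfy $PU\le\lambda U+K$ with
$\lambda<1$. Suppose that $P(y,\cdot)\ge c\pi_0$ on $\{U\le\rho\}$, for a probability
measure $\pi_0$, some $c>0$ and some $\rho>2K/(1-\lambda)$. Then $P$ has a unique invariant
probability measure $\pi$, and $|P^jg-\pi(g)|\le C\e^{-\gamma j}(1+U)$ whenever
$|g|\le1+U$. The constants $C,\gamma>0$ depend only on $\lambda,K,c,\rho$.

\medskip
For $g$ on $\R^{d_1}$, write $\Delta_hg(x)=g(x+h)-g(x)$ and
\[
\|g\|_\Lambda:=\|g\|_\infty+\sup_{h\ne0}\frac{\|\Delta_hg\|_\infty}{|h|^{\alpha/2}}
+\sup_{h\ne0}\frac{\|\Delta_hg+\Delta_{-h}g\|_\infty}{|h|^\alpha}.
\]
This is a H\"older--Zygmund norm, and $C_b^\alpha\subset\Lambda\subset C_b^\theta$
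continuously for $\theta<\alpha$; see \cite[Chapter V, \S4]{St}. We also use the standard
interpolation inequality
\begin{equation}\label{interp}
\|\Delta_hg\|_\infty\le C|h|^{\alpha/2}\|g\|_\infty^{1/2}\|g\|_{C_b^\alpha}^{1/2}.
\end{equation}
Slow laws and fast laws are compared in the distances
\[
\mathsf d_1(\mu,\mu'):=\sup_{\|g\|_\Lambda\le1}|\mu(g)-\mu'(g)|,\qquad
\mathsf d_2(\nu,\nu'):=\sup_{\|g\|_{\beta/2,m}\le1}|\nu(g)-\nu'(g)|.
\]

Let $\cN$ be the standard Gaussian measure on $\R^{d_1}$, and put
$g_\delta(x)=\int g(x+\delta z)\,\cN(\dd z)$. If $\|g\|_\Lambda\le1$, then
\begin{equation}\label{moll}
|g_\delta-g|\le C\delta^\alpha,\qquad|\nabla g_\delta|\le C\delta^{\alpha/2-1},\qquad
|\nabla^jg_\delta|\le C\delta^{\alpha-j}\quad(j=2,3,4).
\end{equation}
Indeed, $g_\delta-g$ and $\delta^2\nabla^2g_\delta$ are the $\cN$-integrals of
$\frac12(\Delta_{\delta z}g+\Delta_{-\delta z}g)$ against $1$ and $z\otimes z-I$, while
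$\delta\nabla g_\delta$ is that of $z\Delta_{\delta z}g$. The cases $j=3,4$ follow from
$g_\delta=(g_{\delta/\sqrt2})_{\delta/\sqrt2}$.

As a consequence, an It\^o process $\dd Z_t=B_t\,\dd t+\Sigma_t\,\dd W_t$ with
$\sup_t\E(|B_t|+|\Sigma_t|^2)\le K$ satisfies
\begin{equation}\label{time}
\mathsf d_1(\cL_{Z_t},\cL_{Z_s})\le C_K|t-s|^{\alpha/2}.
\end{equation}
For $\delta\le1$, It\^o's formula for $g_\delta$ bounds the left side by
$C_K(\delta^\alpha+|t-s|\delta^{\alpha-2})$. Take $\delta=|t-s|^{1/2}$ if $|t-s|\le1$, and
use $\mathsf d_1\le2$ otherwise.

\subsection{The slow equation: short time estimates}

\begin{lemma}\label{back}
Let $A(s,x)\ge\varrho I$ and $B(s,x)$ be bounded in $\Lambda$ uniformly in $s\in[0,T]$, and
$\alpha/2$-H\"older in $s$ uniformly in $x$. For $t\le T$ consider
\begin{equation}\label{pde}
\partial_su+\cA u=0\quad\text{on }[0,t)\times\R^{d_1},\qquad u(t,\cdot)=g.
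\end{equation}
{\rm(i)} If $\|g\|_\Lambda\le1$, the bounded classical solution satisfies
\[
\|\nabla u(s)\|_\infty+\|\nabla^2u(s)\|_\infty\le C_T(t-s)^{\frac\alpha2-1},\qquad
\|\nabla u(s)\|_{C_b^\alpha}\le C_T(t-s)^{\frac{\alpha\wedge1}2-1}.
\]
{\rm(ii)} If $g(x)=x_i$, there is a solution with
$\|\nabla u(s)\|_{C_b^\alpha}+\|\nabla^2u(s)\|_\infty\le C_T$.
\end{lemma}

\begin{proof}
Fix a non-integer $\theta\in[\alpha/2,\alpha)$. Then $1+\theta\ge\alpha$ and
$A,B\in C_b^{\theta/2,\theta}$. (For $\theta>1$, the time regularity of $\nabla A$ and
$\nabla B$ follows by interpolation.) For (ii), apply (T2) to $u-x_i$, which has source
term $B_i$ and terminal value zero.

For (i), fix $s$ and put $\delta=\sqrt{t-s}$ and $w=u-g_\delta$. Then
$\partial_sw+\cA w=-\cA g_\delta$. By \eqref{moll}, $|w(t)|\le C\delta^\alpha$ and
$|\cA g_\delta|\le C_T\delta^{\alpha-2}$, so the maximum principle gives
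$|w|\le C_T\delta^\alpha$ on $[s,t]$. For any $x_0$, the function
$(\tau,z)\mapsto w(s-\delta^2\tau,x_0+\delta z)$ solves an equation on $\mathsf Q$ to which
\eqref{schauder} applies with a uniform constant. Its source term is the rescaling of
$\delta^2\cA g_\delta$, whose $C^{\theta/2,\theta}(\mathsf Q)$-norm is at most
$C_T\delta^\alpha$ by \eqref{moll}. Hence $|\nabla^jw(s)|\le C_T\delta^{\alpha-j}$ for $j=1,2$.
If $\alpha>1$, the $(\alpha-1)$-H\"older seminorm of $\nabla^2w(s)$ is also at most
$C_T\delta^{-1}$. Adding $g_\delta$ and using \eqref{moll} gives the first estimate, and the
second one for $\alpha>1$. For $\alpha\le1$ the second follows from the first.
\end{proof}

\subsection{The fast equation: exponential decay and dependence on the slow variable}

Define
\[
L^{x,\mu,\nu}:=F(x,\mu,y,\nu)\cdot\nabla_y+\tfrac12\cG(x,\mu,y,\nu):\nabla_y^2 .
\]
For $q\ge2$, condition \eqref{diss} bounds $L^{x,\mu,\nu}|y|^q$ by
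$\frac q2|y|^{q-2}(-C_1|y|^2+C_2\|\nu\|_2^2+C_3)$. By Young's inequality,
\begin{equation}\label{lyap}
L^{x,\mu,\nu}|y|^q\le-c_q|y|^q+c_q'\|\nu\|_2^q+c_q''\qquad
\text{with } c_q>c_q'\ge0,\ c_q''\ge0 .
\end{equation}
By (T1), $L=L^{x,\mu,\nu}$ generates a diffusion. Its semigroup $P_r$ satisfies
\begin{equation}\label{Pmom}
P_r|\cdot|^q(y)\le\e^{-c_qr}|y|^q+(c_q'\|\nu\|_2^q+c_q'')/c_q .
\end{equation}
If $g$ is bounded and continuous, then $P_rg$ is a classical solution of
$\partial_rw=Lw$ for $r>0$, by (T2) and It\^o's formula. Truncation, \eqref{Pmom} and the
interior Schauder estimate extend this to continuous $g$ of polynomial growth.

In this subsection $\|\nu\|_2\le R$, $\theta\in(0,\beta]$ and $n\ge2$. All constants,
exponents and kernels depend only on $R,\theta,n$ and structural constants. We write
$D=(\nabla_y,\nabla_y^2)$.

\begin{lemma}\label{decay}
The semigroup $P_r$ has a unique invariant probability measure $\pi=\pi^{x,\mu,\nu}$. With
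$Q_rg:=P_rg-\pi(g)$, we have for all $r>0$
\begin{equation}\label{Q}
\|Q_rg\|_{0,n}\le C\e^{-\gamma r}\|g\|_{0,n},\qquad
\|DQ_rg\|_{\theta/2,n'}\le k(r)\|g\|_{\theta,n}.
\end{equation}
\end{lemma}

\begin{proof}
By (T3), $P_2(y,\cdot)\ge c_\rho P_1(0,\cdot)$ for $|y|<\rho$, for every $\rho$. Together
with \eqref{Pmom}, this allows us to apply (T4) to $P_2$ and $U=|y|^n$. We obtain $\pi$
and the first estimate.

Let $\|g\|_{\theta,n}\le1$. For $r\le1$, the displacement of the diffusion from its
starting point $y$ is at most $C\sqrt r\jb y^m$ in $L^2$. Hence
$|P_rg(y)-g(y)|\le Cr^{\theta/2}\jb y^{n'}$. Now fix $y_0$ and $r>0$, and put
$\delta=\sqrt{r\wedge1}$. The last bound for $r\le1$, and the first estimate for $r>1$,
give
\begin{equation}\label{osc}
\omega:=\operatorname{osc}\big\{P_sg(y):\ r/2\le s\le r,\ |y-y_0|\le\delta\big\}
\le C\delta^\theta\e^{-\gamma r}\jb{y_0}^{n'}.
\end{equation}
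Let $S=\cG(y_0)^{1/2}$, with the parameters suppressed. By (H$_1$) and (H$_3$), $|S|$ and
$|S^{-1}|$ grow at most polynomially in $y_0$. Put $\ell=c\jb{y_0}^{-N}\delta$. The
function $w(\tau,z)=P_{r+\ell^2\tau}g(y_0+\ell Sz)$ solves $\partial_\tau w=\cA w$ with
\[
A(z)=S^{-1}\cG(y_0+\ell Sz)S^{-1},\qquad B(z)=\ell S^{-1}F(y_0+\ell Sz).
\]
Choose $c$ small and $N$ large, independently of $y_0$ and $r$. Then $\mathsf Q$ is mapped
into the set in \eqref{osc}, and $A-I$ and $B$ have norm at most $1/2$ in
$C^\beta(\mathsf B_1)$. Apply \eqref{schauder}, with exponent $\theta/2$, to $w-w(0,0)$.
With $\rho=\ell/(2|S^{-1}|)$, this yields
\[
|DP_rg(y_0)|\le C\rho^{-2}\omega,\qquad
|DP_rg(y)-DP_rg(y_0)|\le C\rho^{-2}\omega\,\big(|y-y_0|/\rho\big)^{\theta/2}
\]
for $|y-y_0|<\rho$. For $\rho\le|y-y_0|\le1$, use the first bound at both points. Since
$\rho^{-1}\le C\delta^{-1}\jb{y_0}^{n'}$, we obtain the second estimate with
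$k(r)=C(r\wedge1)^{\theta/4-1}\e^{-\gamma r}$.
\end{proof}

Let $L',P_r',Q_r'$ correspond to a second choice of parameters, and let
$\|g\|_{\theta,n}<\infty$. It\^o's formula for $P'_{r-s}g$ along the $L$-diffusion gives
Duhamel's formula
\begin{equation}\label{duh}
P_r'g-P_rg=\int_0^rP_{r-s}(L'-L)Q_s'g\,\dd s .
\end{equation}
The integral converges by \eqref{Pmom} and \eqref{Q}. In the next lemma $(\mu,\nu)$ is
fixed, and only the parameter $x$ is displayed.

\begin{lemma}\label{par}
Let $\|f\|_{\alpha,\theta,n}\le1$. Put $\bar f(x)=\pi^x(f(x,\cdot))$ and
\[
v(r,x,y)=Q^x_r[f(x,\cdot)](y),\qquad
\Gamma_h(r,x,y)=(L^{x+h}-L^x)[v(r,x+h,\cdot)](y).
\]
Then
\[
\|\bar f\|_\Lambda\le C,\qquad
\|v(r,\cdot,y)\|_\Lambda\le C\e^{-\gamma r}\jb y^{n'},\qquad
\|\Gamma_h(r)+\Gamma_{-h}(r)\|_{0,n'}\le|h|^\alpha k(r).
\]
\end{lemma}

\begin{proof}
The bounds on $|\bar f|$ and $|v|$ follow from \eqref{Pmom} and \eqref{Q}. By \eqref{duh},
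\[
\Delta_h\big(v(r)+\bar f\,\big)=P^x_r\Delta_hf+\int_0^rP^x_{r-s}\Gamma_h(s)\,\dd s .
\]
Letting $r\to\infty$, and then subtracting the limit, we get
\begin{equation}\label{diff}
\begin{aligned}
\Delta_h\bar f&=\pi^x(\Delta_hf)+\int_0^\infty\pi^x(\Gamma_h(s))\,\dd s,\\
\Delta_hv(r)&=Q^x_r\Delta_hf+\int_0^rQ^x_{r-s}\Gamma_h(s)\,\dd s
-\int_r^\infty\pi^x(\Gamma_h(s))\,\dd s .
\end{aligned}
\end{equation}

\emph{First differences.} Applying \eqref{interp} to $f(\cdot,y)$ and to
$f(\cdot,y)-f(\cdot,y')$ shows that $\|\Delta_hf\|_{\theta/2,n}\le C|h|^{\alpha/2}$. The same
holds for $F$ and $\cG$, with $2m$ in place of $n$. Thus \eqref{Q} gives
\[
\|\Gamma_h(s)\|_{\theta/2,n'}\le|h|^{\alpha/2}k(s).
\]
The required bounds on $\Delta_h\bar f$ and $\Delta_hv$ now follow from \eqref{diff}. Next
apply $D$ to the second line of \eqref{diff}, whose last term does not depend on $y$.
Using \eqref{Q} with $\theta/2$ in place of $\theta$, we find
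\begin{equation}\label{Ddiff}
\|D\Delta_hv(r)\|_{0,n'}\le|h|^{\alpha/2}(k+k*k)(r).
\end{equation}

\emph{Second differences.} With $\Delta_hL=L^{x+h}-L^x$, we have
\[
\Gamma_h+\Gamma_{-h}=(\Delta_hL+\Delta_{-h}L)v+(\Delta_hL)\Delta_hv
+(\Delta_{-h}L)\Delta_{-h}v .
\]
By (H$_3$), \eqref{Q} and \eqref{Ddiff}, each term is at most $|h|^\alpha k(r)\jb y^{n'}$.
This is the third estimate. Adding the formulas \eqref{diff} for $h$ and $-h$ then
bounds the second differences of $\bar f$ and $v$.
\end{proof}

\section{Invariant measures and averaged coefficients}\label{s:inv}

Condition \eqref{small} gives smallness in a weighted total variation distance. We need
it in the weaker distance $\mathsf d_2$, and interpolation provides this at the price of
a square root.

\begin{lemma}\label{lip}
Let $\nu,\nu'$ have moments of all orders, with $\|\nu\|_2,\|\nu'\|_2\le R$. For
$H\in\{F,G\}$,
\[
|H(x,\mu,y,\nu)-H(x,\mu',y,\nu')|
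\le C_R\jb y^m\big(\mathsf d_1(\mu,\mu')+\sqrt\kappa\,\mathsf d_2(\nu,\nu')\big),
\]
with $C_R$ independent of $\kappa$. The same holds for $\cG$ with $\jb y^{2m}$ in place of
$\jb y^m$, and for $b,\sigma,a$ with $1$ in place of $\sqrt\kappa$.
\end{lemma}

\begin{proof}
Apart from the factor $\sqrt\kappa$, this follows from (H$_3$) and the mean value theorem.
Let $H$ be an entry of $F$ or $G$, and put
$g(z)=\frac{\delta H}{\delta\nu}(\nu)(z)-\frac{\delta H}{\delta\nu}(\nu)(0)$, with $x,\mu,y$
fixed. Apply \eqref{small} to $(1-s)\nu+s\delta_z$ and $(1-s)\nu+s\delta_0$, divide by $s$,
and let $s\to0$. This gives $|g(z)|\le4\kappa\jb z^m$. For $|z-z'|\le1$ we therefore have
\[
|g(z)-g(z')|\le C_R\jb z^m\min\{\kappa,\jb y^m|z-z'|^\beta\}
\le C_R\sqrt\kappa\,\jb y^m\jb z^m|z-z'|^{\beta/2}.
\]
So $\|g\|_{\beta/2,m}\le C_R\sqrt\kappa\jb y^m$. This bound holds along the whole segment
from $\nu$ to $\nu'$, which proves the claim.
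\end{proof}

Put $M_q=1+c_q''/(c_q-c_q')$, and let $\cM$ be the set of probability measures $\nu$ with
$\nu(|\cdot|^q)\le M_q$ for all $q\ge2$. This set is weakly compact, and $\mathsf d_2$ is
weakly lower semicontinuous on it by uniform integrability. Hence $(\cM,\mathsf d_2)$ is
complete.

\begin{lemma}\label{inv}
If $\kappa$ is below a structural constant, then \eqref{frozen} has a unique invariant
measure for each $\mu$. It satisfies $\tz^\mu\in\cM$ and
$\zeta^{x,\mu}=\pi^{x,\mu,\tz^\mu}$. For $\theta\in(0,\beta]$ and $n\ge2$,
\begin{equation}\label{zlip}
|\zeta^{x,\mu}(g)-\zeta^{x,\mu'}(g)|+|\tz^\mu(g)-\tz^{\mu'}(g)|
\le C_{\theta,n}\|g\|_{\theta,n}\,\mathsf d_1(\mu,\mu').
\end{equation}
Moreover, each $\bar H\in\{\bar b,\bar\sigma,\bar a\}$ satisfies
\begin{equation}\label{barlip}
\|\bar H(\cdot,\mu)\|_\Lambda\le C,\qquad
\|\bar H(\cdot,\mu)-\bar H(\cdot,\mu')\|_\infty\le C\,\mathsf d_1(\mu,\mu').
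\end{equation}
The constants do not depend on $\kappa$.
\end{lemma}

\begin{proof}
Put $\Phi(\mu,\nu)=\int\pi^{x,\mu,\nu}\mu(\dd x)$; the integrand is weakly continuous in $x$
by Lemma \ref{par}. Along a stationary solution of \eqref{frozen}, $\tilde\nu_r$ is
constant. So the invariant measures are exactly the families $(\pi^{x,\mu,\nu})_x$ with
$\nu=\Phi(\mu,\nu)\in\sP_2$. By \eqref{Pmom},
\[
c_q\,\Phi(\mu,\nu)(|\cdot|^q)\le c_q'\|\nu\|_2^q+c_q''<\infty .
\]
Since $\|\nu\|_2^q\le\nu(|\cdot|^q)$, every fixed point lies in $\cM$, and $\Phi(\mu,\cdot)$
maps $\cM$ into itself.

Let $\nu,\nu'\in\cM$, $\pi=\pi^{x,\mu,\nu}$ and $\pi'=\pi^{x,\mu',\nu'}$. Letting $r\to\infty$
in \eqref{duh} gives
\[
\pi'(g)-\pi(g)=\int_0^\infty\pi\big((L'-L)Q_s'g\big)\,\dd s .
\]
We bound this by \eqref{Q} and Lemma \ref{lip}. Also, by Lemma \ref{par}, the function
$x\mapsto\pi^{x,\mu,\nu}(g)$ has $\Lambda$-norm at most $C\|g\|_{\theta,n}$. Therefore
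\begin{multline}\label{contr}
|\pi(g)-\pi'(g)|+|\Phi(\mu,\nu)(g)-\Phi(\mu',\nu')(g)|\\
\le C_{\theta,n}\|g\|_{\theta,n}
\big(\mathsf d_1(\mu,\mu')+\sqrt\kappa\,\mathsf d_2(\nu,\nu')\big).
\end{multline}
Suppose that $C_{\beta/2,m}\sqrt\kappa\le1/2$. Then $\Phi(\mu,\cdot)$ is a contraction of
$(\cM,\mathsf d_2)$, and its fixed point $\tz^\mu$ satisfies
$\mathsf d_2(\tz^\mu,\tz^{\mu'})\le2C_{\beta/2,m}\mathsf d_1(\mu,\mu')$. Inserting this in
\eqref{contr} proves \eqref{zlip}. The first bound in \eqref{barlip} follows from (H$_3$)
and Lemma \ref{par}, and the second from Lemma \ref{lip} and \eqref{zlip}.
\end{proof}

\section{Local equilibrium of the fast motion}\label{s:loc}

From now on $\kappa$ is small enough for Lemma \ref{inv}. Define
\[
\cE(t):=\mathsf d_2(\nu_t,\tz^{\mu_t}),\qquad
\bar f(x,\mu):=\int f(x,y)\,\zeta^{x,\mu}(\dd y).
\]
The following estimate is the core of the proof. It is uniform in time.

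\begin{theorem}\label{loc}
There is a structural $\kappa_0>0$ such that the following holds for $\kappa\le\kappa_0$.
Given $\theta\in(0,\beta]$ and $n\ge2$, there are $C,\gamma,n'$ such that, for all
$0\le s\le t$ and all $f$ with $\|f\|_{\alpha,\theta,n}<\infty$,
\begin{gather}
\cE(t)\le C\big(\eps^{\alpha/2}+\e^{-\gamma t/\eps}\big),\label{loc1}\\
\big|\E[f(X_t,Y_t)-\bar f(X_t,\mu_t)\,|\,\sF_s]\big|
\le C\jb{Y_s}^{n'}\big(\eps^{\alpha/2}\|f\|_{\alpha,\theta,n}
+\e^{-\gamma(t-s)/\eps}\|f\|_{\theta,n}\big).\label{loc2}
\end{gather}
\end{theorem}

We first record the moment bounds. By \eqref{lyap} and localization, all moments of
$Y_t$ are locally bounded in $t$. Since $\|\nu_t\|_2^q\le\E|Y_t|^q$, It\^o's formula and
\eqref{lyap} then give
\begin{equation}\label{mom}
\E|Y_t|^q\le M_q-1+\e^{-(c_q-c_q')t/\eps}\,\E|\eta|^q,\qquad q\ge2 .
\end{equation}
In particular, $\cE$ is bounded uniformly in $t$ and $\eps$. It is measurable, being a
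supremum of continuous functions. Write $k_\eps(\tau)=\eps^{-1}k(\tau/\eps)$.

\begin{lemma}\label{key}
Let $s\ge0$ and $N\ge M_m$, and suppose that $\E|Y_\tau|^m\le N$ for all $\tau\ge s$. Then
for $t\ge s$,
\begin{multline*}
\big|\E[f(X_t,Y_t)-\bar f(X_t,\mu_t)\,|\,\sF_s]\big|
\le C\jb{Y_s}^{n'}\Big(\eps^{\alpha/2}\|f\|_{\alpha,\theta,n}
+\e^{-\gamma(t-s)/\eps}\|f\|_{\theta,n}\\
+\sqrt\kappa\,\|f\|_{\theta,n}\int_s^tk_\eps(t-\tau)\,\cE(\tau)\,\dd\tau\Big),
\end{multline*}
where $C,\gamma,n',k$ depend only on $N,\theta,n$ and structural constants.
\end{lemma}

\begin{proof}
All fast laws below satisfy $\|\cdot\|_2\le R:=N^{1/m}$. By \eqref{lyap} and \eqref{time},
we have for $s\le\tau\le t$ and $q\ge2$
\begin{equation}\label{cond}
\E[\jb{Y_\tau}^q\,|\,\sF_s]\le C_q\jb{Y_s}^q,\qquad
\mathsf d_1(\mu_\tau,\mu_t)\le C(t-\tau)^{\alpha/2}.
\end{equation}
Fix $t$ and put $L^x=L^{x,\mu_t,\tz^{\mu_t}}$. Let $v$ and $\Gamma_h$ be as in Lemma
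\ref{par} for this family of operators. Then $v(0,x,y)=f(x,y)-\bar f(x,\mu_t)$. Define
\[
V(r,x,y):=\int v(r,x+\sqrt\eps z,y)\,\cN(\dd z).
\]
This function is continuous for $r\ge0$. For $r>0$ it is $C^1$ in $r$ and $C^2$ in
$(x,y)$. Since $\partial_rv=L^xv$ and $\cN$ is symmetric,
\[
(\partial_r-L^x)V=\frac12\int\big(\Gamma_{\sqrt\eps z}+\Gamma_{-\sqrt\eps z}\big)\,\cN(\dd z).
\]
Lemma \ref{par} and \eqref{moll} therefore give
\begin{equation}\label{V1}
\begin{aligned}
|V(0,x,y)-v(0,x,y)|&\le C\eps^{\alpha/2}\jb y^{n'}\|f\|_{\alpha,\theta,n},\\
\eps|\nabla_xV|+\eps|\nabla_x^2V|+|(\partial_r-L^x)V|
&\le\eps^{\alpha/2}k(r)\jb y^{n'}\|f\|_{\alpha,\theta,n},
\end{aligned}
\end{equation}
while \eqref{Q} gives
\begin{equation}\label{V2}
|V|\le C\e^{-\gamma r}\jb y^n\|f\|_{\theta,n},\qquad
|DV|\le k(r)\jb y^{n'}\|f\|_{\theta,n}.
\end{equation}

Apply It\^o's formula to $V(r,X_\tau,Y_\tau)$, where $r=(t-\tau)/\eps$ and $s\le\tau<t$. The
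noises $W^1$ and $W^2$ are independent, so the drift is $\eps^{-1}(I_1+I_2)$ with
\[
I_1=\eps\big(b\cdot\nabla_xV+\tfrac12a:\nabla_x^2V\big)+(L^x-\partial_r)V,\qquad
I_2=(L^{x,\mu_\tau,\nu_\tau}-L^x)V,
\]
evaluated along the solution. By \eqref{V1},
$|I_1|\le\eps^{\alpha/2}k(r)\jb{Y_\tau}^{n'}\|f\|_{\alpha,\theta,n}$. By \eqref{cond} and
\eqref{zlip},
\[
\mathsf d_1(\mu_\tau,\mu_t)\le C(\eps r)^{\alpha/2},\qquad
\mathsf d_2(\nu_\tau,\tz^{\mu_t})\le\cE(\tau)+C(\eps r)^{\alpha/2}.
\]
Hence Lemma \ref{lip} and \eqref{V2} yield
\[
|I_2|\le\big((\eps r)^{\alpha/2}+\sqrt\kappa\,\cE(\tau)\big)\,
k(r)\jb{Y_\tau}^{n'}\|f\|_{\theta,n}.
\]
The stochastic integrals are martingales on $[s,t']$ for $t'<t$. We condition on $\sF_s$
and let $t'\uparrow t$, which the moment bounds permit. This gives
\[
\E[V(0,X_t,Y_t)\,|\,\sF_s]=V\Big(\frac{t-s}\eps,X_s,Y_s\Big)
+\frac1\eps\int_s^t\E[I_1+I_2\,|\,\sF_s]\,\dd\tau .
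\]
The lemma now follows from \eqref{cond}, the first bounds in \eqref{V1} and \eqref{V2},
and $\int_0^\infty(1+r^{\alpha/2})k(r)\,\dd r<\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{loc}]
Consider Lemma \ref{key} with $(\theta,n,N)=(\beta/2,m,M_m)$, for which its constants are
structural. By \eqref{mom}, there is $c>0$, depending on $\eta$ but not on $\eps$, such
that $\E|Y_\tau|^q\le M_q$ for $\tau\ge c\eps$ and $q\in\{m,n'\}$. Apply the lemma with
$s=c\eps$ to functions $f=g(y)$, for which $\E\bar f(X_t,\mu_t)=\tz^{\mu_t}(g)$. Taking
expectations, and then the supremum over $\|g\|_{\beta/2,m}\le1$, we get
\begin{equation}\label{volt}
\cE(t)\le C\big(\eps^{\alpha/2}+\e^{-\gamma t/\eps}\big)
+\sqrt\kappa\int_{c\eps}^tk_\eps(t-\tau)\,\cE(\tau)\,\dd\tau,\qquad t\ge c\eps .
\end{equation}
Here $C$ depends on $\eta$, but $\gamma$ and $k$ are structural. Choose
$\gamma_1\in(0,\gamma]$ with $J:=\int_0^\infty\e^{\gamma_1r}k(r)\,\dd r<\infty$. Then choose
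$\kappa_0$ below the threshold of Lemma \ref{inv} with $\sqrt{\kappa_0}\,J\le1/2$.

Put $\omega(t)=\eps^{\alpha/2}+\e^{-\gamma_1t/\eps}$, so that
$\int_0^tk_\eps(t-\tau)\omega(\tau)\,\dd\tau\le J\omega(t)$. The number
$S=\sup_{t\ge c\eps}\cE(t)/\omega(t)$ is finite because $\cE$ is bounded. By \eqref{volt},
$S\le C+S/2$, so $S\le2C$. For $t\le c\eps$ we have $\omega(t)\ge\e^{-\gamma_1c}$, and the
uniform bound on $\cE$ suffices. This proves \eqref{loc1}.

Finally, by \eqref{mom}, Lemma \ref{key} applies for every $s\ge0$ with
$N=M_m+\E|\eta|^m$. Inserting \eqref{loc1} in its integral term gives \eqref{loc2}.
\end{proof}

\section{Proof of the main result}\label{s:proof}

Let $\kappa\le\kappa_0$. The assertion on invariant measures is contained in Lemma
\ref{inv}.

\subsection{The averaged equation}

\begin{lemma}\label{wp}
Equation \eqref{ave} has a weak solution, unique in law. If $\sigma$ is uniformly
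Lipschitz in $x$, it has a unique strong solution.
\end{lemma}

\begin{proof}
Let $\cK$ be the set of flows $\vartheta=(\vartheta_t)_{t\le T}$ in $\sP_2(\R^{d_1})$ with
$\|\vartheta_t\|_2\le K$ and $\mathsf d_1(\vartheta_t,\vartheta_s)\le K|t-s|^{\alpha/2}$. By
tightness, $\cK$ is complete for the distance
$\sup_t\e^{-\lambda t}\mathsf d_1(\vartheta_t,\vartheta_t')$. For $\vartheta\in\cK$, the
coefficients $\bar b(x,\vartheta_s)$ and $\bar a(x,\vartheta_s)$ satisfy the assumptions of
(T1) and Lemma \ref{back}, by \eqref{barlip}. Let $\Psi(\vartheta)$ be the flow of laws of
the corresponding diffusion started from $\xi$. As $\bar b$ and $\bar\sigma$ are bounded,
\eqref{time} shows that, for large $K$, the set $\cK$ contains every $\Psi(\vartheta)$ and
the flow of every solution of \eqref{ave}.

Take $u$ from Lemma \ref{back}(i) for the flow $\vartheta'$, and apply It\^o's formula
along the diffusions for $\vartheta$ and $\vartheta'$. By \eqref{barlip},
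\[
\mathsf d_1(\Psi(\vartheta)_t,\Psi(\vartheta')_t)
\le C_T\int_0^t(t-s)^{\frac\alpha2-1}\mathsf d_1(\vartheta_s,\vartheta_s')\,\dd s .
\]
So $\Psi$ is a contraction for large $\lambda$, which proves the first assertion.

Now let $u$ solve \eqref{pde} with $B=\bar b(x,\bar\mu_s)$ and $A=\bar a(x,\bar\mu_s)$. Every
solution of \eqref{ave} satisfies
\begin{equation}\label{ito0}
\dd u(s,\bar X_s)=\nabla u(s,\bar X_s)\cdot\bar\sigma(\bar X_s,\bar\mu_s)\,\dd W^1_s,
\qquad s<t .
\end{equation}
If $\sigma$ is Lipschitz and $g(x)=x_i$, the integrand is Lipschitz in $\bar X_s$, uniformly
in $s<t\le T$. Gronwall's inequality gives pathwise uniqueness, and the
Yamada--Watanabe theorem gives the strong solution.
\end{proof}

Put $\cD(t):=\mathsf d_1(\mu_t,\bar\mu_t)$, and keep $u$ as in \eqref{ito0}. It\^o's formula
along the slow process and \eqref{pde} give, for $s<t$,
\begin{equation}\label{ito}
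\dd u(s,X_s)=(Z_s+R_s)\,\dd s+\nabla u(s,X_s)\cdot\sigma(X_s,\mu_s,\nu_s)\,\dd W^1_s,
\end{equation}
where
\begin{align*}
Z_s&=\big[b(X_s,\mu_s,Y_s,\tz^{\mu_s})-\bar b(X_s,\mu_s)\big]\cdot\nabla u(s,X_s),\\
R_s&=\big[b(X_s,\mu_s,Y_s,\nu_s)-b(X_s,\mu_s,Y_s,\tz^{\mu_s})
+\bar b(X_s,\mu_s)-\bar b(X_s,\bar\mu_s)\big]\cdot\nabla u(s,X_s)\\
&\quad+\tfrac12\big[a(X_s,\mu_s,\nu_s)-\bar a(X_s,\bar\mu_s)\big]:\nabla^2u(s,X_s).
\end{align*}
By Lemma \ref{lip} and \eqref{barlip},
\begin{equation}\label{Rbound}
\begin{gathered}
|R_s|\le C\jb{Y_s}^m\big(\|\nabla u(s)\|_\infty+\|\nabla^2u(s)\|_\infty\big)
\big(\cE(s)+\cD(s)\big),\\
|\sigma(x,\mu_s,\nu_s)-\bar\sigma(x,\bar\mu_s)|\le C\big(\cE(s)+\cD(s)\big).
\end{gathered}
\end{equation}
For each fixed $s$, apply \eqref{loc2} to
$f(x,y)=b(x,\mu_s,y,\tz^{\mu_s})\cdot\nabla u(s,x)$. Together with \eqref{mom}, this gives
for $0\le\tau\le s$
\begin{equation}\label{Zbound}
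\big\|\E[Z_s\,|\,\sF_\tau]\big\|_{L^2}
\le C\big(\eps^{\alpha/2}\|\nabla u(s)\|_{C_b^\alpha}
+\e^{-\gamma(s-\tau)/\eps}\|\nabla u(s)\|_\infty\big).
\end{equation}

\subsection{Convergence of the distributions}

\begin{proof}[\bf Proof of Theorem \ref{main} (i) and (ii)]
Let $\|g\|_\Lambda\le1$. Take expectations in \eqref{ito0} and \eqref{ito} on $[0,t']$ and
let $t'\uparrow t$. Since $u$ is bounded and continuous,
$\mu_t(g)-\bar\mu_t(g)=\int_0^t\E(Z_s+R_s)\,\dd s$. Lemma \ref{back}(i), \eqref{Rbound},
\eqref{Zbound} with $\tau=0$, and \eqref{loc1} yield
\[
\cD(t)\le C_T\,\eps^{\alpha/2}
+C_T\int_0^t(t-s)^{\frac\alpha2-1}\big(\e^{-\gamma s/\eps}+\cD(s)\big)\,\dd s .
\]
Splitting the integral according to whether $t-s\le\eps$, we see that
\[
\int_0^t(t-s)^{\frac\alpha2-1}\e^{-\gamma s/\eps}\,\dd s
\le\Big(\frac2\alpha+\frac1\gamma\Big)\eps^{\alpha/2}.
\]
Choose $\lambda$ with $C_T\int_0^\infty s^{\alpha/2-1}\e^{-\lambda s}\,\dd s\le1/2$. Multiply
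the inequality for $\cD$ by $\e^{-\lambda t}$ and take the supremum over $t\le T$. As
$\cD\le2$, the integral term can be absorbed, and we obtain
\begin{equation}\label{Dbound}
\sup_{t\le T}\cD(t)\le C_T\,\eps^{\alpha/2}.
\end{equation}
Since $|\varphi(\mu_t)-\varphi(\bar\mu_t)|\le C\cD(t)$, this proves (i).

For (ii), the mean value theorem and \eqref{mom} give a function $g$, with
$\|g\|_{\beta,n}\le C$ uniformly in $t$ and $\eps$, such that
\[
\psi(\nu_t)-\psi(\tz^{\bar\mu_t})
=\big(\nu_t-\tz^{\mu_t}\big)(g)+\big(\tz^{\mu_t}-\tz^{\bar\mu_t}\big)(g).
\]
By \eqref{loc2} with $s=0$, the first term is at most
$C_0(\eps^{\alpha/2}+\e^{-\gamma_0t/\eps})$ in absolute value, with $C_0,\gamma_0$ independent
of $T$. By \eqref{zlip} and \eqref{Dbound}, the second is at most $C_T\,\eps^{\alpha/2}$.
\end{proof}

\subsection{Strong convergence}

\begin{proof}[\bf Proof of Theorem \ref{main} (iii)]
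Take $g(x)=x_i$. By Lemma \ref{back}(ii), $\nabla u$ is bounded and Lipschitz in $x$, and
so is $\bar\sigma$ by assumption. Subtract \eqref{ito0} from \eqref{ito} and integrate over
$[0,t]$. The initial values $u(0,\xi)$ cancel, and \eqref{Rbound} gives
\begin{equation}\label{strong}
\E|X_t^i-\bar X_t^i|^2\le3\,\E\Big|\int_0^tZ_s\,\dd s\Big|^2
+C_T\int_0^t\big(\cE(s)^2+\cD(s)^2+\E|X_s-\bar X_s|^2\big)\,\dd s .
\end{equation}
By \eqref{loc1} and \eqref{Dbound}, $\int_0^t(\cE^2+\cD^2)\,\dd s\le C_T(\eps^\alpha+\eps)$.

To estimate the first term, note that \eqref{Zbound} now reads
\[
\big\|\E[Z_s\,|\,\sF_\tau]\big\|_{L^2}
\le C_T\big(\eps^{\alpha/2}+\e^{-\gamma(s-\tau)/\eps}\big),\qquad\tau\le s .
\]
In particular $\|Z_s\|_{L^2}\le C_T$. Define $\ell>0$ by
$\e^{-\gamma\ell/\eps}=\eps^{\alpha/2}$. Write $Z=Z'+Z''$, where $Z_s'=0$ for $s<\ell$, and
$Z_s'$ is a jointly measurable version of $\E[Z_s\,|\,\sF_{s-\ell}]$ for $s\ge\ell$. Then
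$\|Z_s'\|_{L^2}\le C_T\,\eps^{\alpha/2}$, and $Z''$ is adapted. If $s-\tau\ge\ell$, then
$\E[Z_\tau''Z_s'']=0$. If $0\le s-\tau<\ell$, then $\eps^{\alpha/2}\le\e^{-\gamma(s-\tau)/\eps}$,
and so
\[
|\E[Z_\tau''Z_s'']|\le\|Z_\tau''\|_{L^2}
\big(\|\E[Z_s\,|\,\sF_\tau]\|_{L^2}+\|Z_s'\|_{L^2}\big)
\le C_T\,\e^{-\gamma(s-\tau)/\eps}.
\]
Consequently,
\[
\E\Big|\int_0^tZ_s\,\dd s\Big|^2
\le2\Big(\int_0^t\|Z_s'\|_{L^2}\,\dd s\Big)^2
+4\int_0^t\!\!\int_0^s|\E[Z_\tau''Z_s'']|\,\dd\tau\,\dd s
\le C_T(\eps^\alpha+\eps).
\]
All constants are uniform in $t\le T$. Summing \eqref{strong} over $i$ and applying
Gronwall's inequality gives $\E|X_t-\bar X_t|^2\le C_T\,\eps^{\alpha\wedge1}$.
\end{proof}

\end{document}
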